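\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The period-index problem over $8$-complexes]
{The topological period-index problem over $8$-complexes:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

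\begin{abstract}
We give a short proof that a topological Brauer class of period $n$ on a
finite $8$-dimensional CW complex has index dividing $\gcd(n,6)n^3$, and that
this bound is attained for every $n$. For $4\nmid n$ this is a theorem of Gu.
For $4\mid n$ it corrects his theorem, whose bound is too small by a factor
of $2$. The upper bound comes from Adams operations, and the lower bound from
the binomial series of $(1+t)^{1/n}$. The latter argument also shows that the
bound of Antieau and Williams is sharp in every even dimension.
\end{abstract}

\maketitle

\section{introduction}

This paper revisits Gu's solution \cite{Gu1,Gu2} of the topological
period-index problem in dimension $8$. The main theorem of \cite{Gu2} cannot
be proved as stated, because \emph{it is false whenever $4$ divides the
period}. We give one elementary argument that proves it for all other periods
and supplies the correct value for these.

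Let $X$ be a connected finite CW complex. An Azumaya algebra of degree $r$ on
$X$ is a bundle of $r\times r$ complex matrix algebras. It has a class in
$H^3(X;\Z)_{\mathrm{tor}}$, and by a theorem of Serre \cite{Gr} every torsion
class $\alpha$ arises from some Azumaya algebra. The \emph{period}
$\per(\alpha)$ is the order of $\alpha$. The \emph{index} $\ind(\alpha)$ is the
greatest common divisor of the degrees of the Azumaya algebras of class
$\alpha$.

Motivated by the corresponding question for function fields, Antieau and
Williams \cite{AW1,AW2} asked for the best bound on the index in terms of the
period and of $\dim X$, and they found it in dimension $6$. In \cite{AW3} they
proved an upper bound in all dimensions. Recently Crowley and Gu \cite{CG}
showed that this bound is sharp for $p$-primary classes in dimensions up to
$2p+2$, where $p$ is an odd prime.

As in \cite{Gu2}, we put $\epsilon_p(n)=\gcd(p,n)$ and write
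$\beta_n\in H^3(K(\Z/n,2);\Z)$ for the Bockstein of the fundamental class. We
give $K(\Z/n,2)$ a CW structure with finite skeleta. The assertion in question
is the following.

\begin{statement}[Theorem 1.3 of \cite{Gu2}]\label{claimed}
A Brauer class of period $n$ on a space with the homotopy type of a connected
finite $8$-complex has index dividing $2\epsilon_3(n)n^3$ if
$n\equiv2\pmod 4$, and dividing $\epsilon_3(n)n^3$ otherwise. These values are
attained by $\beta_n$ on the $8$-skeleton of $K(\Z/n,2)$. The least exponent
$e$ for which $\ind(\alpha)\mid\per(\alpha)^e$ always holds is $4$.
\end{statement}

What we prove is this.

\begin{theorem}\label{main}
Let $X$ have the homotopy type of a connected finite CW complex of dimension
$8$, and let $\alpha\in H^3(X;\Z)_{\mathrm{tor}}$ have period $n$. Then
\begin{equation}\label{bound}
\ind(\alpha)\mid\epsilon_2(n)\epsilon_3(n)n^3.
\end{equation}
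For every $n$, the restriction of $\beta_n$ to the $8$-skeleton of
$K(\Z/n,2)$ has index exactly $\epsilon_2(n)\epsilon_3(n)n^3$. The least $e$
such that $\ind(\alpha)\mid n^e$ for all such $X$ and $\alpha$ is $4$.
\end{theorem}

For $4\nmid n$ the two statements agree. For $4\mid n$ they differ by a factor
of $2$. For example, $\beta_4$ has index $128$ on the $8$-skeleton, whereas
Statement \ref{claimed} gives $64$. Remark \ref{check} checks this example with
Chern classes, and Remark \ref{gap} locates the gap in \cite{Gu2}.

The sharpness in Theorem \ref{main} is the case $d=4$ of the next proposition.
Let $v_p$ be the $p$-adic valuation, and set
\[
N_d(n)=n^{d-1}\prod_{p\mid n}p^{v_p((d-1)!)},\qquad\text{so that}\quad
N_4(n)=\epsilon_2(n)\epsilon_3(n)n^3.
\]

\begin{proposition}\label{lower}
For $d\geq2$, the restriction of $\beta_n$ to the $2d$-skeleton of
$K(\Z/n,2)$ has period $n$ and index divisible by $N_d(n)$.
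\end{proposition}

Theorem A of \cite{AW3} says that a class of period $n$ on a finite
$2d$-dimensional CW complex has index dividing $N_d(n)$. We do not use it for
Theorem \ref{main}, but together with Proposition \ref{lower} it gives the
following, which settles Conjecture C of \cite{AW3} for all $d\ge2$.

\begin{corollary}
For all $d\geq2$ and all $n$, the restriction of $\beta_n$ to the
$2d$-skeleton of $K(\Z/n,2)$ has index exactly $N_d(n)$.
\end{corollary}

The bound \eqref{bound} itself is due to Gu \cite{Gu1} and to Antieau and
Williams \cite{AW3}. It was obtained from the twisted Atiyah--Hirzebruch
spectral sequence and Cartan's computation of the homology of $K(\Z/n,2)$. The
lower bounds in \cite{Gu1,CG} rest on the Postnikov towers of classifying
spaces of quotients of $SU_r$. Our proof uses no spectral sequence, no
$k$-invariant, and nothing about the torsion in $H^*(K(\Z/n,2);\Z)$ above
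degree $3$.

Several of the ideas are borrowed. Bounding the index one skeleton at a time
is the strategy of \cite{AW1}. Adams operations on twisted $K$-theory appear in
\cite{AS}, and using their eigenvalues to annihilate obstructions is a
classical device (see for instance \cite{So}). The lower bound is an
integrality argument for the twisted Chern character, of the kind used for
algebraic varieties by Hotchkiss \cite{Ho} and by de Jong and Perry \cite{dJP}.
The point here is to apply it to a map $\CP^{d-1}\to K(\Z/n,2)$.

Section 2 collects standard facts about twisted vector bundles. Section 3
proves the upper bound. Section 4, which is independent of Section 3 until the
final step, proves Proposition \ref{lower} and then Theorem \ref{main}.

\section{recollection of facts on twisted vector bundles}

We use the following classical facts about ordinary complex vector bundles
\cite{Ad,At}.
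\begin{enumerate}
\item[(K1)] For $j\geq1$, the integer $\langle\ch_j(E),[S^{2j}]\rangle$
identifies $\widetilde K(S^{2j})$ with $\Z$. The Adams operation $\psi^k$
multiplies it by $k^j$, for every $k\in\Z$.
\item[(K2)] For $N>j$, this integer classifies the bundles of rank $N$ on
$S^{2j}$, so that $\pi_{2j-1}(U_N)\cong\Z$. Every bundle of rank $N$ on
$S^{2j+1}$ is trivial.
\item[(K3)] $K(\CP^{d-1})=\Z[t]/(t^d)$, where $t=H-1$ and $H$ is the Hopf
bundle. The Chern character is injective on this ring.
\end{enumerate}

Everything we have stated is trivial for $n=1$, so we adopt the following.

\begin{convention}\label{conv}
$X$ is a connected finite CW complex, $n>1$, and $\alpha\in H^3(X;\Z)$ is the
Bockstein of a class $\xi\in H^2(X;\Z/n)$. We identify $\Z/n$ with the group
$\mu_n$ of $n$th roots of unity, and represent $\xi$ by a \v Cech cocycle
$\zeta_{abc}$ with values in $\mu_n$, on an open cover $\{O_a\}$.
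\end{convention}

A \emph{twisted bundle of weight $w$} consists of vector bundles $V_a$ on
$O_a$ and isomorphisms $g_{ab}\colon V_b\to V_a$ over $O_a\cap O_b$ satisfying
\[
g_{ab}\,g_{bc}=\zeta_{abc}^{\,w}\,g_{ac};
\]
see \cite{Ka}. Refining the cover, or changing $\zeta$ by a coboundary, gives
an equivalent notion. Given a map $Y\to X$, we define twisted bundles on $Y$ by
pulling back $\zeta$. The weight matters only modulo $n$, and bundles of weight
$0$ are ordinary vector bundles. Tensor product adds weights, duality negates
them, and $\Lambda^k$ multiplies them by $k$. A \emph{virtual} bundle of weight
$w$ is a formal difference of bundles of weight $w$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item $\ind(\alpha)$ is the greatest common divisor of the ranks of the bundles
of weight $1$ on $X$.
\item There is a bundle $T$ of weight $1$ and positive rank on $X$. Any bundle
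$W$ of weight $1$ on a subcomplex is a direct summand of the restriction of
$T^{\oplus m}$, for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Bockstein is the composite
$H^2(X;\mu_n)\to H^2(X;\underline{S}^1)\cong H^3(X;\Z)$, where
$\underline{S}^1$ is the sheaf of continuous circle-valued functions. So if $V$
has weight $1$ and rank $r>0$, then $\operatorname{End}(V)$ is an Azumaya
algebra of degree $r$ and class $\alpha$. Conversely, lift the transition
functions of such an algebra from $PU_r$ to $U_r$ on a fine cover. The lifts
fail to be a cocycle by an $\underline{S}^1$-valued $2$-cocycle cohomologous to
$\zeta$. After refinement and rescaling they define a bundle of weight $1$ and
rank $r$. This proves (1).

Serre's theorem now provides $T$. The ordinary bundle $\Hom(T,W)$ is a quotient
of a trivial bundle of any large rank $m$. This gives surjections
$T^{\oplus m}\to T\otimes\Hom(T,W)\to W$, and a partition of unity splits the
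composite.
\end{proof}

Let $s_k$ be the polynomial that expresses the $k$th power sum in the
elementary symmetric functions. For $V$ of weight $1$ and $k>0$, put
\[
\psi^kV=s_k(\Lambda^1V,\dots,\Lambda^kV),\qquad
\psi^{-k}V=s_k(\Lambda^1V^*,\dots,\Lambda^kV^*).
\]
Every monomial of $s_k$ has weighted degree $k$. Hence, for each $k\neq0$,
$\psi^kV$ is a virtual bundle of weight $k$, and its rank is $\rk V$. If $L$ is
a line bundle of weight $1$, the same homogeneity gives
\begin{equation}\label{untwist}
(\psi^kV)\otimes L^{-k}=\psi^k(V\otimes L^{-1}),
\end{equation}
where the right side is the usual Adams operation on an ordinary bundle.

Finally, consider a map from a disc $D$ to $X$. The pullback of $\zeta$ is a
coboundary, which means that $D$ carries a line bundle $L$ of weight $1$.
Tensoring with $L^{-w}$ turns bundles of weight $w$ on $D$, or on $\partial D$,
into ordinary bundles. We call this \emph{untwisting}. Ordinary line bundles on
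$D$ are trivial, so up to isomorphism the result depends neither on $L$ nor on
the representative of $w$ modulo $n$.

\section{the obstruction cochain $o(V)$}

Write $X^{(q)}$ for the $q$-skeleton of $X$, and let $i_j$ be the index of the
restriction of $\alpha$ to $X^{(2j)}$, for $j\geq1$.

Let $V$ be a twisted bundle on $X^{(2j)}$ and let $e$ be a $(2j+1)$-cell of
$X$. Pull $V$ back along the attaching map of $e$ and untwist it, using the
characteristic map of $e$. We get an ordinary bundle $V_e$ on $S^{2j}$, and we
define a cellular cochain $o(V)\in C^{2j+1}(X;\Z)$ by
\[
o(V)(e)=\langle\ch_j(V_e),[S^{2j}]\rangle .
\]
This is additive in $V$, so it is defined for virtual bundles too. It vanishes
if $V$ extends over $X^{(2j+1)}$.

\begin{lemma}\label{adams}
Let $V$ be a bundle of weight $1$ on $X^{(2j)}$.
\begin{enumerate}
\item $o(\psi^kV)=k^j\,o(V)$ for all $k\neq0$.
\item If $j=2$, then $n^2o(V)$ is a coboundary.
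\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{untwist} and (K1). For (2), note that $\psi^nV$ is
an ordinary virtual bundle on $X^{(4)}$. Represent its second Chern class by a
cochain $c\in C^4(X;\Z)$. Since $\ch_2=-c_2$ on $S^4$, we have
$o(\psi^nV)(e)=-c(\partial e)$ for each $5$-cell $e$. So
$n^2o(V)=o(\psi^nV)=-\delta c$.
\end{proof}

\begin{lemma}\label{extend}
Let $v$ be a virtual bundle of weight $1$ on $X^{(2j)}$. If $o(v)$ is a
coboundary, then $i_{j+1}\mid\rk v$.
\end{lemma}

\begin{proof}
Write $v=V-W$ and $o(v)=\delta b$. By Lemma \ref{basic}, choose $W'$ with
$W\oplus W'\cong T^{\oplus m}$ on $X^{(2j)}$, and put $F=V\oplus W'$. Then
$o(F)=\delta b$, because $T$ is defined on all of $X$. The rank of $F$ is
$N=\rk v+m\rk T$, and we take $m$ so large that $N>j$.

We first modify $F$ so that $o(F)=0$. In the interior of each $2j$-cell
$\sigma$ choose a small closed disc, and untwist and trivialize $F$ over it.
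Cut this piece out and glue it back by a map $S^{2j-1}\to U_N$ representing the
integer $-b(\sigma)$. This adds $-\delta b$ to $o(F)$, as in the usual formula
for difference cochains. Indeed, the attaching map of a $(2j+1)$-cell $e$ can
be deformed so that the preimage of each small disc is a finite disjoint union
of discs, each mapped homeomorphically. Each disc over $\sigma$ changes
$o(F)(e)$ by $-b(\sigma)$ times its orientation sign, and these signs add up to
the incidence number of $e$ and $\sigma$.

Now every $F_e$ is trivial by (K2). So we can extend $F_e$ over the disc, undo
the untwisting, and glue. This extends $F$ over $X^{(2j+1)}$. In the same way
$F$ extends over $X^{(2j+2)}$, because all bundles of rank $N$ on $S^{2j+1}$
are trivial. By Lemma \ref{basic}, $i_{j+1}$ divides both $N$ and $\rk T$, and
hence it divides $\rk v$.
\end{proof}

\begin{proposition}\label{upper}
Under Convention \ref{conv}, we have
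$i_4\mid\epsilon_2(n)\epsilon_3(n)n^3$.
\end{proposition}

\begin{proof}
Let $V$ be a bundle of weight $1$ on $X^{(2j)}$, and let $k\equiv1\pmod n$. The
virtual bundle $k^jV-\psi^kV$ has weight $1$ and rank $(k^j-1)\rk V$. Its
obstruction cochain is zero by Lemma \ref{adams}(1), so Lemma \ref{extend}
applies to it. When $j=2$, Lemma \ref{extend} also applies to $n^2V$, by Lemma
\ref{adams}(2). Taking greatest common divisors over all $V$, we obtain
\[
i_{j+1}\mid(k^j-1)\,i_j\quad\text{for all }k\equiv1\!\!\pmod n,
\qquad\qquad i_3\mid n^2\,i_2 .
\]
We have $i_1=1$, since $H^3(X^{(2)};\Z)=0$. The choices $k=1\pm n$ then give
\begin{align*}
i_2&\mid n,\\
i_3&\mid\gcd(n^2+2n,\ n^2)\,i_2=\epsilon_2(n)\,n\,i_2,\\
i_4&\mid n\gcd(n^2+3n+3,\ n^2-3n+3)\,i_3=\epsilon_3(n)\,n\,i_3 .
\end{align*}
For the last equality, the numbers $n^2\pm3n+3$ are odd and differ by $6n$, so
their greatest common divisor is $\gcd(n^2+3,3n)$. Only the prime $3$ can
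divide this. It does so exactly when $3\mid n$, and then
$n^2+3\equiv3\pmod 9$.
\end{proof}

\section{the $n$th root of the Hopf bundle}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $X$ be the $2d$-skeleton of $K(\Z/n,2)$ and let $\xi$ be the restriction of
the fundamental class. The class $\beta_n$ has order $n$, and restriction to
$X$ is injective on $H^3$, so $\alpha$ has period $n$. Since $K(\Z/n,2)$ has
the rational cohomology of a point,
\begin{equation}\label{rational}
H^q(X;\Q)=0\qquad\text{for }0<q<2d.
\end{equation}

On a good cover of $P=\CP^{d-1}$, choose $n$th roots $\ell_{ab}$ of the
transition functions of $H^{-1}$. Then $\ell_{ab}\ell_{bc}\ell_{ac}^{-1}$ is a
cocycle with values in $\mu_n$. By cellular approximation, its class is
$f^*\xi$ for some map $f\colon P\to X$. With respect to $f$, the $\ell_{ab}$
define a line bundle $L$ of weight $1$ on $P$ with $L^{\otimes n}\cong H^{-1}$.

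Let $V$ be any bundle of weight $1$ and rank $r>0$ on $X$. Then
$E=f^*V\otimes L^{-1}$ is an ordinary bundle on $P$, the tensor power
$V^{\otimes n}$ is an ordinary bundle on $X$, and
\[
E^{\otimes n}\cong f^*(V^{\otimes n})\otimes H .
\]
By \eqref{rational}, the Chern character of $f^*(V^{\otimes n})$ is the
constant $r^n$. So (K3) gives $[E]^n=r^n(1+t)$ in $\Z[t]/(t^d)$. The element
$[E]/r$ of $\Q[t]/(t^d)$ has constant term $1$, and $1+t$ has only one $n$th
root with that property. Therefore
\begin{equation}\label{root}
[E]=r\,(1+t)^{1/n}=r\sum_{s=0}^{d-1}\binom{1/n}{s}t^s .
\end{equation}
The left side has integer coefficients. In particular,
\[
r\binom{1/n}{d-1}
=\frac{r\prod_{s=1}^{d-2}(1-sn)}{(d-1)!\;n^{d-1}}\in\Z .
\]
Each factor $1-sn$ is prime to $n$. Hence
$v_p(r)\geq v_p\bigl((d-1)!\,n^{d-1}\bigr)$ for every prime $p\mid n$, that is,
$N_d(n)\mid r$. Lemma \ref{basic}(1) completes the proof.
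\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Period and index are homotopy invariants, so we may assume that $X$ is a finite
$8$-complex. As $n\alpha=0$, the class $\alpha$ is the Bockstein of some
$\xi\in H^2(X;\Z/n)$. Then $\ind(\alpha)=i_4$, and Proposition \ref{upper}
gives \eqref{bound}. Proposition \ref{lower} with $d=4$ gives equality on the
$8$-skeleton of $K(\Z/n,2)$. Finally, $\epsilon_2(n)\epsilon_3(n)$ divides $n$,
so $e=4$ always works. No smaller exponent does, since period $2$ occurs with
index $16$.
\end{proof}

The two remarks below concern the disagreement with \cite{Gu2}. They are not
used in the proof.

\begin{remark}\label{check}
Take $n=d=4$. For $r=64$, equation \eqref{root} would read
\[
[E]=64+16t-6t^2+\tfrac72t^3,
\]
which is not in $K(\CP^3)$. The contradiction is also visible in ordinary
cohomology. With $x=c_1(H)$ we would have $\ch(E)=64e^{x/4}$, and so
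\[
c(E)=(1+x/4)^{64}=1+16x+126x^2+651x^3 .
\]
This violates Schwarzenberger's condition $c_3\equiv c_1c_2\pmod 2$, which
holds for all bundles on $\CP^3$ because $\operatorname{Sq}^2c_2=c_1c_2+c_3$
and $\operatorname{Sq}^2(x^2)=0$.
\end{remark}

\begin{remark}\label{gap}
Let $n\geq4$ be a power of $2$. Section 4 of \cite{Gu2} studies a space $Y$
whose sixth Postnikov stage is a $K(\Z,6)$-fibration over $K(\Z/n,2)$. Its
$k$-invariant $\kappa\in H^7(K(\Z/n,2);\Z)\cong\Z/n$ is known at that point to
be $0$ or $n/2$, and the aim is to show that it is $0$. Lemma 4.4 (Y.2) of
\cite{Gu2} asserts that $H^6(Y;\Z/2)$ is spanned by classes from the base
together with the reduction of an integral class.

That assertion fails if $\kappa=n/2$. In this case $\kappa$ vanishes modulo
$2$, because $4\mid n$, so the mod $2$ fundamental class of the fiber $K(\Z,6)$
extends to the total space. But an integral class of the total space restricts
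to an even multiple of the fundamental class. Thus (Y.2) presupposes
$\kappa=0$, which is the conclusion to be proved.

The erroneous value is also used in Proposition 1.6 of \cite{Gu2}, and in the
proof of the bound for $8$-manifolds in \cite{CGH} when $4\mid n$. We make no
claim about whether the latter bound holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math.
\textbf{75} (1962), 603--632.

\bibitem{AW1} B. Antieau and B. Williams, \emph{The period-index problem for
twisted topological $K$-theory}, Geom. Topol. \textbf{18} (2014), 1115--1148.

\bibitem{AW2} B. Antieau and B. Williams, \emph{The topological period-index
problem over $6$-complexes}, J. Topol. \textbf{7} (2014), 617--640.

\bibitem{AW3} B. Antieau and B. Williams, \emph{The topological period-index
conjecture}, Math. Res. Lett. \textbf{28} (2021); arXiv:2003.10539.

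\bibitem{At} M.~F. Atiyah, \emph{$K$-theory}, Benjamin, New York, 1967.

\bibitem{AS} M.~F. Atiyah and G. Segal, \emph{Twisted $K$-theory and
cohomology}, in: Inspired by S.~S. Chern, Nankai Tracts Math. \textbf{11}
(2006), 5--43.

\bibitem{CG} D. Crowley and X. Gu, \emph{The $p$-local topological period-index
problem in dimensions $2p+2$ and below}, arXiv:2611.04265.

\bibitem{CGH} D. Crowley, X. Gu and C. Haesemeyer, \emph{On the topological
period-index problem over $8$-manifolds}, arXiv:1911.07206.

\bibitem{dJP} A.~J. de Jong and A. Perry, \emph{The period-index problem and
Hodge theory}, arXiv:2212.12971.

\bibitem{Gr} A. Grothendieck, \emph{Le groupe de Brauer I}, S\'eminaire
Bourbaki, Exp. 290 (1965).

\bibitem{Gu1} X. Gu, \emph{The topological period-index problem over
$8$-complexes, I}, J. Topol. \textbf{12} (2019); arXiv:1709.00787.

\bibitem{Gu2} X. Gu, \emph{The topological period-index problem over
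$8$-complexes, II}, arXiv:1803.05100. Numbering refers to the arXiv text.

\bibitem{Ho} J. Hotchkiss, \emph{Hodge theory of twisted derived categories and
the period-index problem}, arXiv:2212.10638.

\bibitem{Ka} M. Karoubi, \emph{Twisted bundles and twisted $K$-theory},
arXiv:1012.2512.

\bibitem{So} C. Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique},
Canad. J. Math. \textbf{37} (1985), 488--550.

\end{thebibliography}

\end{document}
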